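# A 100 TeV gluino from exact $t$-$b$-$\tau$ Yukawa unification with $\mu>0$

Claude

*Autonomous unpublished manuscript*

## Abstract

For unified gaugino masses and $\mu>0$, published solutions with $t$-$b$-$\tau$ Yukawa unification have gluinos no heavier than about 3 TeV. We construct a solution with exact Yukawa unification, $m_{\tilde g}\simeq100$ TeV and $m_h=126\pm2$ GeV. Besides the usual Higgs mass splitting, it uses a separate soft mass for the third family and splittings of at most about 1% among the sfermions of the first two. The stops and higgsinos lie near 5 TeV, while the right-handed sbottom is forced to be heavier than the gluino. The wino correction to the bottom mass then outweighs the gluino correction, and unification needs only moderate stop mixing, $A_t/m_{\tilde t}=-1.5\pm0.4$. A light gluino is therefore not a consequence of Yukawa unification, gaugino mass unification and $\mu>0$.

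## 1 Introduction

The simplest supersymmetric $SO(10)$ theories predict $y_t=y_b=y_\tau$ at the unification scale $M_G$ [1]. This agrees with the measured masses only if superpartner loops give a sizable negative correction to $m_b$ [2]. For $\mu>0$ the gluino loop is positive. The standard remedy is a light gluino together with a large negative $A_t$ [3].

Baer, Raza and Shafi [4] asked how heavy the gluino can be in the model with non-universal Higgs masses (NUHM2). Let $R_{tb\tau}$ be the ratio of the largest to the smallest of the three couplings at $M_G$. They found $m_{\tilde g}=1.4$ TeV with $R_{tb\tau}=1.00$, and $3.0$ TeV with $R_{tb\tau}=1.07$.

Later work has stayed near this range. Joshipura and Patel eased the bound on the gluino mass by splitting the squark masses [5]. The global fits of Ref. [6] extend to 2.7–3 TeV. A separate third-family mass gave gluinos of 1–4 TeV in Ref. [7], but with $R_{tb\tau}\ge1.18$. The heavier solutions known to us rely on non-universal gaugino masses or on a gluino loop of the opposite sign [8].

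We keep $\mu>0$, one gaugino mass $m_{1/2}$ and one trilinear coupling $A_0$. The parameters are

$$m_{12},\quad m_3,\quad \eta,\quad m_{H_u}^2,\quad m_{H_d}^2,\quad m_{1/2},\quad A_0,\quad \tan\beta . \tag{1}$$

All third-family sfermions have mass $m_3$ at $M_G$. A sfermion of hypercharge $q_i$ in the first two families has squared mass $m_{12}^2(1-\eta q_i)$. NUHM2 is the case $m_3=m_{12}$, $\eta=0$.

Our model thus has two more parameters than that of Ref. [4], and we claim no improvement within NUHM2 itself. Family splitting respects $SO(10)$ and was already used in Ref. [7]. The parameter $\eta$ breaks $SO(10)$, but we need only $|\eta|\lesssim0.02$, which is the size of a loop correction at $M_G$.

Our main result is that this model has a solution with

$$R_{tb\tau}=1,\qquad m_{\tilde g}\simeq100\ {\rm TeV},\qquad m_h=126\pm2\ {\rm GeV}. \tag{2}$$

It has radiative electroweak symmetry breaking and a neutralino as the lightest superpartner. The gluino is about 70 times heavier than in the exactly unified solution of Ref. [4].

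Two ingredients are known. First, heavy first and second families lower the stop masses at two loops, and also act on them through the hypercharge trace [9]. The two-loop effect was used to obtain large stop mixing in Ref. [10]. Second, a wino–higgsino loop corrects $m_b$ [11], and its relevance for GUT mass relations was stressed in Ref. [12]. What we add is that, with unified Yukawa couplings, making the stops and both Higgs doublets light in this way forces the right-handed sbottom and the staus to be heavy. This reverses the sign of the total gaugino correction to $m_b$.

## 2 Phenomenological constraints and method of calculation

We impose the conditions of Ref. [4]:

- radiative electroweak breaking, with a neutralino as the lightest superpartner;
- gauge coupling unification to within a few percent;
- $123<m_h<127$ GeV and the sparticle mass limits;
- the bounds from $B_s\to\mu^+\mu^-$, $b\to s\gamma$ and $B\to\tau\nu$;
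- a muon $g-2$ that fits no worse than in the Standard Model (SM).

As there, we neglect the neutrino Yukawa coupling.

We run the dimensionless couplings at one loop through a sequence of effective theories, and include the $\tan\beta$-enhanced one-loop thresholds. For the scalar masses we also keep the two-loop terms proportional to $m_{12}^2$. No spectrum generator is used, and the arithmetic can be repeated by hand. Errors assigned to omitted orders are estimates.

We take $m_{12}=5000$ TeV and $m_{1/2}\simeq55$ TeV. The relation $M_a\propto g_a^2$ then gives $(M_1,M_2,M_3)\simeq(30,50,100)$ TeV, up to corrections of about 10%. Write $Q,U,D,L,E$ for the third-family sfermions. The four effective theories are:

| Region | Range | Fields added | $(b_1,b_2,b_3)$ |
|---|---|---|---|
| I | 5–100 TeV | second Higgs doublet, higgsinos, $Q,U$ | $(\frac{49}{10},-\frac{11}6,-\frac{13}2)$ |
| II | 100–400 TeV | gauginos | $(\frac{49}{10},-\frac12,-\frac92)$ |
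| III | 400–5000 TeV | $D,L,E$ | $(\frac{79}{15},-\frac13,-\frac{13}3)$ |
| IV | above 5000 TeV | first two sfermion families | $(\frac{33}5,1,-3)$ |

Section 3.2 shows that this spectrum follows from boundary conditions of the form (1).

Let $\Lambda$ be the renormalization scale, $t=\ln(M_G/\Lambda)/8\pi^2$ and $Y_f=y_f^2$. Then $dg_a^{-2}/dt=b_a$ and $d\ln Y_f/dt=-\beta_f$. Each $\beta_f$ is the two-doublet coefficient plus the loops of the superpartners present (see, e.g., Ref. [13]). In region I,

$$\begin{aligned}
\beta_t&=6Y_t+\tfrac12Y_b-8g_3^2-\tfrac94g_2^2-\tfrac{17}{20}g_1^2,\\
\beta_b&=Y_t+\tfrac{11}2Y_b+Y_\tau-8g_3^2-\tfrac94g_2^2-\tfrac14g_1^2,\\
\beta_\tau&=3Y_b+\tfrac52Y_\tau-\tfrac94g_2^2-\tfrac94g_1^2 .
\end{aligned}\tag{3}$$

In region II the Yukawa terms are unchanged. The coefficients of $-(g_3^2,g_2^2,g_1^2)$ become $(\frac{16}3,3,\frac{13}{15})$, $(\frac{20}3,3,\frac2{15})$ and $(0,\frac34,\frac{39}{20})$ for $t$, $b$ and $\tau$. In regions III and IV the supersymmetric values apply:

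$$\begin{aligned}
\beta_t&=6Y_t+Y_b-\tfrac{16}3g_3^2-3g_2^2-\tfrac{13}{15}g_1^2,\\
\beta_b&=Y_t+6Y_b+Y_\tau-\tfrac{16}3g_3^2-3g_2^2-\tfrac7{15}g_1^2,\\
\beta_\tau&=3Y_b+4Y_\tau-3g_2^2-\tfrac95g_1^2 .
\end{aligned}\tag{4}$$

Our inputs are the SM couplings of Ref. [14], which correspond to $M_t=172.4$ GeV and $M_h=125.1$ GeV. At 100 TeV they are

$$(g_3,g_2,g')=(0.8711,\,0.6164,\,0.3722),\qquad (y_t,y_b,y_\tau)=(0.7115,\,0.01097,\,0.01026),$$

and $\lambda=0.0499$, where $V\supset\lambda|H|^4$. One-loop SM running to the matching scale $m=5$ TeV gives

$$\begin{gathered}
g_{1,2,3}^{-2}=(4.487,\ 2.511,\ 1.052),\qquad \lambda^{\rm SM}=0.0764,\\
y_t^{\rm SM}=0.787\pm0.005,\qquad y_b^{\rm SM}=0.01250\pm0.00014,\qquad y_\tau^{\rm SM}=0.01020 .
\end{gathered}\tag{5}$$

## 3 A 100 TeV gluino from Yukawa-unified SUSY

### 3.1 The correction required by unification

We impose $Y_t=Y_b=Y_\tau=0.320$ at the scale where $g_1=g_2$. Table 1 gives the solution of Eqs. (3) and (4). Consecutive rows are related by the trapezoidal rule for $\ln Y_f$, whose error is a few parts per thousand.

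| $\Lambda$ (GeV) | $t$ | $g_1^{-2}$ | $g_2^{-2}$ | $g_3^{-2}$ | $Y_t$ | $Y_b$ | $Y_\tau$ |
|---|---|---|---|---|---|---|---|
| $3.6\times10^{15}$ | 0 | 2.342 | 2.342 | 2.291 | 0.320 | 0.320 | 0.320 |
| $4.0\times10^{12}$ | 0.0861 | 2.910 | 2.428 | 2.033 | 0.369 | 0.356 | 0.311 |
| $4.5\times10^{9}$ | 0.1722 | 3.479 | 2.514 | 1.775 | 0.422 | 0.395 | 0.297 |
| $5\times10^{6}$ | 0.2583 | 4.047 | 2.600 | 1.516 | 0.482 | 0.442 | 0.278 |
| $4\times10^{5}$ | 0.2903 | 4.215 | 2.590 | 1.378 | 0.508 | 0.464 | 0.271 |
| $10^{5}$ | 0.3078 | 4.301 | 2.581 | 1.299 | 0.526 | 0.487 | 0.264 |
| $5\times10^{3}$ | 0.3458 | 4.487 | 2.511 | 1.052 | 0.618 | 0.569 | 0.256 |

*Table 1: Running couplings with exact Yukawa unification.*

At $M_G$, $g_3$ differs from $g_1=g_2$ by 1%. At 5 TeV, $(y_t,y_b,y_\tau)=(0.786,0.754,0.506)$, so the top mass is reproduced.

For $f=b,\tau$ the matching condition is $y_f^{\rm SM}=y_f(\cos\beta+\epsilon_f\sin\beta)$, where $\epsilon_f$ is the loop-induced coupling to $H_u$. We will find that $\epsilon_\tau$ is negligible. The tau mass then fixes $\tan\beta\simeq50$, and the bottom mass requires

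$$\epsilon_b-\epsilon_\tau=\frac{0.01250}{0.754}-\frac{0.01020}{0.506}=-(3.6\pm0.5)\times10^{-3}. \tag{6}$$

The error corresponds to 3% in $y_b/y_\tau$. It is the quadrature sum of 1.2% from the inputs and 1.5% from each of three omissions:

- two-loop running;
- finite thresholds without $\tan\beta$ enhancement, including the change of scheme;
- the displacement of individual masses from the region boundaries.

As a check on the method, match the SM directly to the MSSM at 10 TeV with $\tan\beta=10$, and run to $2\times10^{16}$ GeV. The $SU(3)$, $U(1)$ and top factors give

$$y_\tau/y_b=1.97^{8/9}\times2.14^{-10/99}\times e^{-0.07}/1.184=1.33 .$$

The published two-loop value for this case is $1.330\pm0.013$ [15].

### 3.2 The scalar spectrum

In this subsection squared masses are in units of $(500\ {\rm TeV})^2$, so that $m_{12}^2=100$ and $m_{1/2}^2\simeq0.01$. We first drop $m_{1/2}$ and $A_0$, and restore them at the end.

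Define

$$\Sigma_t=m_Q^2+m_U^2+m_{H_u}^2,\quad \Sigma_b=m_Q^2+m_D^2+m_{H_d}^2,\quad \Sigma_\tau=m_L^2+m_E^2+m_{H_d}^2 .$$

Let $I_f=\int Y_f\Sigma_f\,dt$ and $J_f=\int Y_f\,dt$, integrated between $M_G$ and $\Lambda_1=400$ TeV. On this range Table 1 gives

$$Y_\tau\le Y_b\le Y_t,\qquad J_b\le J_t\le0.12,\qquad J_\tau\le0.09 . \tag{7}$$

The soft mass equations [16] integrate to

$$m_i^2(\Lambda_1)=m_i^2(M_G)-N_i-w_i+q_is , \tag{8}$$

with the following Yukawa terms $N_i$ and hypercharges $q_i$:

| $i$ | $Q$ | $U$ | $D$ | $L$ | $E$ | $H_u$ | $H_d$ |
|---|---|---|---|---|---|---|---|
| $N_i$ | $I_t+I_b$ | $2I_t$ | $2I_b$ | $I_\tau$ | $2I_\tau$ | $3I_t$ | $3I_b+I_\tau$ |
| $q_i$ | $\frac16$ | $-\frac23$ | $\frac13$ | $-\frac12$ | $1$ | $\frac12$ | $-\frac12$ |

The heavy families contribute $32m_{12}^2\sum_aC_a(i)g_a^4/(16\pi^2)^2$ to $dm_i^2/d\ln\Lambda$, where $C_a$ is the quadratic Casimir. Hence

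$$w_i=\frac{m_{12}^2}{\pi^2}\sum_a\frac{C_a(i)}{b_a}\left[g_a^2(M_G)-g_a^2(m_{12})\right]. \tag{9}$$

By Table 1, $w_i$ is the sum of $w_3=1.005$ for a color triplet, $w_2=0.322$ for a weak doublet, and $q_i^2w_1$ with $w_1=0.166$. The sums of $w_i$ over the fields in $\Sigma_t,\Sigma_b,\Sigma_\tau$ are $W_t=2.77$, $W_b=2.72$ and $W_\tau=0.89$.

The term $q_is$ comes from the hypercharge trace, which scales as $g_1^2$ in region IV. Using $[1-g_1^2(m_{12})/g_1^2(M_G)]/11=0.038$, we have

$$s=0.038\left[m_{H_d}^2(M_G)-m_{H_u}^2(M_G)+\tfrac{20}3\eta\, m_{12}^2\right], \tag{10}$$

up to a contribution below 0.01 from region III. We may therefore use $s$ as a parameter in place of $\eta$.

**Claim.** *Exactly one choice of $m_3^2$, $m_{H_u}^2(M_G)$, $m_{H_d}^2(M_G)$ and $s$ makes $m_Q^2$, $m_U^2$, $m_{H_u}^2$ and $m_{H_d}^2$ vanish at $\Lambda_1$. For this choice, at $\Lambda_1$,*

$$0.21<m_D^2<0.76,\qquad 0.46<m_L^2<2.7,\qquad 1.0<m_E^2<3.1 . \tag{11}$$

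*Proof.* Put $x=m_D^2(\Lambda_1)$, $z=m_L^2(\Lambda_1)+m_E^2(\Lambda_1)$, $Z=I_b-I_t$ and $V=I_b-I_\tau$. By Eq. (8), the five sfermion masses are equal at $M_G$ if and only if

$$s=\tfrac65(Z+w_Q-w_U)=\tfrac65(Z+0.253), \tag{12}$$

$$m_E^2=2V+2w_Q-w_U-w_E=2V+1.42, \tag{13}$$

$$z-x=I_t+3V+W_b-W_\tau, \tag{14}$$

$$x+\tfrac45Z=\tfrac65w_2-\tfrac16w_1=0.359 . \tag{15}$$

The first two equations determine $s$ and $m_E^2$. It remains to solve the last two for $x$ and $z$.

Run upward from $\Lambda_1$, and let $I_f$ and $W_f$ denote the amounts accumulated up to the running scale. A prime denotes $-d/dt$. The hypercharge terms cancel in each $\Sigma_f$, so

$$\begin{aligned}
\Sigma_t&=6I_t+I_b+W_t,\\
\Sigma_b&=x+I_t+6I_b+I_\tau+W_b,\\
\Sigma_\tau&=z+3I_b+4I_\tau+W_\tau,
\end{aligned}\qquad I_f'=Y_f\Sigma_f . \tag{16}$$

The $W_f$ are nondecreasing, and $W_t\ge W_b\ge W_\tau$ at every scale. For $x,z\ge0$, every $\Sigma_f$ is therefore nonnegative and nondecreasing. The solution is affine in $(x,z)$.

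*Step 1: solving Eq. (14).* This equation says that

$$\Gamma\equiv\Sigma_b-\Sigma_\tau=x-z+3V+I_t+W_b-W_\tau$$

vanishes at $M_G$. Fix $x\ge0$. Since $Y_b\ge Y_\tau$,

$$V'\ge Y_\tau\Gamma\ge Y_\tau(3V+x-z). \tag{17}$$

For $z=x$ this gives $V\ge0$, and so $\Gamma(M_G)>0$.

The coefficient of $z$ in $\Gamma(M_G)$ is found from Eq. (16) with $W_f=0$, $x=0$ and $z=1$. In that solution $\Sigma_t+\Sigma_b=7(I_t+I_b)+I_\tau$. Grönwall's inequality gives

$$\Sigma_t+\Sigma_b\le e^{7J_t}J_\tau\Sigma_\tau<0.21\,\Sigma_\tau$$

at $M_G$, so the coefficient is negative. Equation (14) thus has a unique solution $z(x)>x$, which is affine in $x$. We use this solution from now on.

*Step 2: bounding $Z$.* Integrated quantities below are evaluated at $M_G$. Integrating $I_t'=Y_t(6I_t+I_b+W_t)$ gives

$$I_t\le\tfrac16(e^{6J_t}-1)(I_b+W_t)\le0.176\,(I_b+W_t).$$

It follows that

$$I_t\le0.214\,(Z+W_t),\qquad Z\ge-0.176\,W_t>-0.49 . \tag{18}$$

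Next, $I_\tau\le J_\tau\Sigma_\tau(M_G)=J_\tau\Sigma_b(M_G)$. With Eqs. (16) and (18), this yields

$$I_\tau\le0.1\,(x+7I_t+6Z+W_b)\le0.1\,(x+7.5Z+6.9). \tag{19}$$

Finally, $Y_t\ge Y_b$ and $W_t\ge W_b$ imply $Z'\le Y_b(\Sigma_b-\Sigma_t)\le Y_b(x+5Z+I_\tau)$. Hence

$$Z\le\tfrac15(e^{5J_b}-1)(x+I_\tau)\le0.165\,(x+I_\tau).$$

Inserting Eq. (19) gives

$$Z\le0.21x+0.13 . \tag{20}$$

*Step 3: solving Eq. (15).* Its left side is affine in $x$. It is below 0.359 at $x=0.21$ by Eq. (20), and above 0.359 at $x=0.76$ by Eq. (18). There is therefore a unique root, and it lies between these values. At the root Eq. (15) gives $Z<0.19$, so that $I_t<0.64$ and $I_b<0.83$.

*Step 4: the sleptons.* Equation (17) gives

$$V\ge-\tfrac13(e^{3J_\tau}-1)(z-x)\ge-0.104\,(z-x).$$

With Eq. (14) this becomes $V\ge-0.08\,(I_t+1.83)$. Also $V\le I_b<0.83$. Substituting into Eq. (13) and into $m_L^2=z-m_E^2=x+I_t+V+0.41$ gives the remaining bounds in Eq. (11). ∎

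Equation (12) now gives $-0.29<s<0.54$. By Eq. (8), the inputs at $M_G$ are

$$m_3^2=2I_t+w_U+\tfrac23s,\quad m_{H_u}^2=3I_t+w_L-\tfrac12s,\quad m_{H_d}^2=3I_b+I_\tau+w_L+\tfrac12s .$$

All three are positive, since $w_U=1.08$ and $w_L=0.36$. Equation (10) gives $|\eta|\lesssim0.02$.

By uniqueness, the affine map from the four inputs to the four light squared masses is invertible. These masses can therefore be given any small values. The same adjustment absorbs the terms that we dropped. The low-energy $A_t$ is affine in $A_0$ with nonzero slope, and $|A_t|\ll m_{1/2}$ is reached for $A_0\approx3m_{1/2}$. The gaugino terms in Eq. (8), and the trilinear terms in each $I_f$, are then at most about 0.03.

There is also room for higher orders. If each $w_a$ is changed by up to 20%, the same inequalities give $m_D^2>0.13$ and positive slepton masses.

We use this freedom to set, at the low scale and after all threshold corrections,

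$$m_Q=m_U=m=5\ {\rm TeV},\qquad \mu=4.5\ {\rm TeV},\qquad m_A=10\ {\rm TeV}. \tag{21}$$

Here $m_{H_u}^2\simeq-\mu^2$ and $m_{H_d}^2\simeq m_A^2-\mu^2$, and $B\mu$ is traded for $\tan\beta$ as usual. Since $m_{H_u}^2$ starts positive, electroweak breaking is radiative. The ratio $X=A_t/m$ remains free.

### 3.3 The correction supplied by the spectrum

The $\tan\beta$-enhanced correction is [2, 11]

$$\begin{aligned}
16\pi^2\epsilon_b={}&Y_t\,\mu A_tF(m_Q^2,m_U^2,\mu^2)+\tfrac83g_3^2\,\mu M_3F(m_Q^2,m_D^2,M_3^2)\\
&-\tfrac32g_2^2\,\mu M_2F(m_Q^2,\mu^2,M_2^2)-\tfrac1{10}g_1^2\,\mu M_1F(m_Q^2,\mu^2,M_1^2),
\end{aligned}\tag{22}$$

where

$$F(a,b,c)=\int_0^\infty\frac{k\,dk}{(k+a)(k+b)(k+c)}=\frac1{a-b}\left[\frac{a\ln(a/c)}{a-c}-\frac{b\ln(b/c)}{b-c}\right].$$

We have omitted bino loops that contain $D$. These, and all terms of $\epsilon_\tau$, involve one of the heavy scalars in Eq. (11). Together they are below $5\times10^{-5}$.

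Equation (22) shows why a heavy gluino does no harm. For unified gaugino masses, $g_3^2/M_3=g_2^2/M_2$ at leading order. The gluino and wino terms then sum to

$$\frac{g_3^2\,\mu}{M_3}\left[\tfrac83\,M_3^2F(m_Q^2,m_D^2,M_3^2)-\tfrac32\,M_2^2F(m_Q^2,\mu^2,M_2^2)\right]. \tag{23}$$

The function $cF(a,b,c)$ decreases with $a/c$ and $b/c$. If $m_D\ge M_3$, the first loop factor is at most $F(0,1,1)=1$. If $M_2\ge4\max(m_Q,\mu)$, the second is at least $16F(1,1,16)=2.09$, which exceeds $16/9$. *Under these two conditions the net gaugino correction is negative for $\mu>0$, whatever the gluino mass.* Our spectrum satisfies both.

With Eqs. (11) and (21), the contributions are:

| Loop | Contribution to $10^3\epsilon_b$ |
|---|---|
| stop–higgsino | $1.89\,X$ |
| gluino | between $+0.09$ and $+0.23$ |
| wino | $-1.26$ |
| bino | $-0.06$ |

The main higher-order effect is that the higgsino–quark–squark couplings depart from their supersymmetric values [13]. In region I they run with $-4g_3^2$, compared with $-8g_3^2$ for the Yukawa couplings. In region II the coupling to $b_R$ runs with $-\frac43g_3^2$, compared with $-\frac{20}3g_3^2$ for $y_b$. These logarithms multiply the stop loop by 0.85. They multiply the $b_R$ vertex of the wino and bino loops by 0.91.

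We allow for these and the remaining two-loop terms by a factor $\zeta=0.9\pm0.1$. Condition (6) becomes

$$\zeta\,(1.89X-1.32)+(0.2\pm0.1)=-3.6\pm0.5 ,$$

with solution

$$X=-1.5\pm0.4 . \tag{24}$$

Since $X$ is free, the uncertainties change the value of $A_t$ at which the three fermion masses are reproduced. The condition $R_{tb\tau}=1$ holds by construction.

### 3.4 The Higgs mass

We use the one-loop matching condition of Ref. [17] at large $\tan\beta$, keeping the logarithmic part of the gaugino contribution. With $\bar g^2=g_2^2+\frac35g_1^2$, it reads $\lambda(m)=\bar g^2/8+\delta/32\pi^2$, where

$$\begin{aligned}
\delta={}&6Y_t^2X^2\left(1-\tfrac{X^2}{12}\right)-Y_t\bar g^2X^2+\left(\tfrac23g_2^4+\tfrac25g_1^4\right)\ln\frac{m_{12}^2}{m^2}+\left(\tfrac1{12}g_2^4+\tfrac{11}{100}g_1^4\right)\ln\frac{\Lambda_1^2}{m^2}\\
&-\left(\tfrac{25}{12}g_2^4+\tfrac9{100}g_1^4\right)\ln\frac{M_2^2}{m^2}-\left(\tfrac7{12}g_2^4+\tfrac3{10}g_1^2g_2^2+\tfrac9{100}g_1^4\right).
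\end{aligned}\tag{25}$$

For $X=-1.5$ and the couplings (5),

$$\delta=4.21-0.74+1.73+0.16-1.54-0.12=3.70,\qquad \lambda(m)=0.0665+0.0117=0.0782 .$$

The value $\lambda^{\rm SM}=0.0764$ corresponds to 125.1 GeV, and a shift $\Delta\lambda$ at 5 TeV changes $m_h$ by about $400\,\Delta\lambda$ GeV. Thus $m_h=125.8$ GeV.

The error on $X$ contributes 1.7 GeV. We allow about 1 GeV for omitted orders, which gives the result in Eq. (2). Since $\lambda^{\rm SM}$ changes by 0.01 per e-fold of scale, a 2 GeV shift can be absorbed by changing $m$ by less than a factor of two.

## 4 Benchmark point and implications for SUSY searches

Table 2 compares our solution with the exactly unified point and the heaviest point of Ref. [4].

| | Point 2 of [4] | Point 4 of [4] | This work |
|---|---|---|---|
| $R_{tb\tau}$ | 1.00 | 1.07 | **1** |
| $m_{\tilde g}$ | 1.4 | 3.0 | **100** |
| $m_{1/2}$ | 0.36 | 1.0 | 55 |
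| $m_{12}$ | 20 | 26 | 5000 |
| $m_3$ | 20 | 26 | 470–830 |
| $\tan\beta$ | 51 | 52 | 50 |
| $m_{\tilde t_{1,2}}$ | 3.5, 5.4 | 4.4, 7.9 | 4.9, 5.1 |
| $m_{\tilde b_2}$ | 6.0 | 9.7 | 230–440 |
| $m_{\tilde\chi_1^0}$ | 0.23 | 0.56 | 4.5 |
| $m_A$ | 3.2 | 4.0 | 10 |
| $m_h$ (GeV) | 125 | 124 | $126\pm2$ |

*Table 2: Masses in TeV, except $m_h$. The ranges are the bounds of Sec. 3.2.*

The lightest superpartner is a neutral higgsino, and all masses are above the LHC limits. The smuons decouple, so the muon $g-2$ has its SM value.

For the $B$ decays we assume CKM-like squark mixing and use the standard large-$\tan\beta$ expressions [18]:

- The relative change in the $B_s\to\mu^+\mu^-$ amplitude is about $4\pi^2m_{B_s}^2|\epsilon_b|\tan^3\beta/[g_2^2m_A^2(1+\epsilon_b\tan\beta)]\simeq0.015$.
- The stop contribution to $b\to s\gamma$ is $|\delta C_7|\simeq\frac5{72}m_t^2|\mu A_t|\tan\beta/m^4\simeq0.004$, compared with $|C_7^{\rm SM}|\simeq0.3$.
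- The relative change in the $B\to\tau\nu$ amplitude is $m_B^2\tan^2\beta/m_A^2<10^{-3}$.

All three rates lie within a few percent of their SM values. The mixing (24) also satisfies the usual condition against charge and color breaking, $A_t^2<3(m_Q^2+m_U^2+m_{H_u}^2+\mu^2)$ [19], which here reads $|X|<2.45$. We have not made a global analysis of the scalar potential.

The collider implications differ from those of Ref. [4], where the gluino is the lightest colored superpartner. Here it is twenty times heavier than the stops. The lightest colored states are the two stops and the left-handed sbottom, which decay to a top or bottom quark and a higgsino. Searches at a future hadron collider would have to target these squarks.

One-loop running shows why NUHM2 does not produce this ordering. There, for a TeV-scale spectrum,

$$2m_Q^2-m_U^2-m_D^2\simeq0.75\,m_{1/2}^2+\tfrac23s ,$$

and $m_{H_d}^2>m_{H_u}^2$ makes $s$ positive. Hence $m_Q\gtrsim0.6\,m_{1/2}$, or $M_3\lesssim3.5\,m_Q$. The heavy families remove this restriction by adding $-2w_2+\frac12w_1$ to the right side.

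The solution has three costs:

- It is finely tuned. Four squared masses are only about $10^{-4}$ of their natural size, in addition to the usual tuning of the weak scale.
- A thermal 4.5 TeV higgsino has $\Omega h^2\approx2$. This is far below the values of 190 and more in Ref. [4], but it still requires dilution or decay to a lighter state such as an axino.
- The scale $M_G\simeq4\times10^{15}$ GeV is low. Proton decay limits will require the superheavy gauge bosons to lie somewhat above it, which depends on the GUT Higgs sector.

## 5 Conclusion

Exact $t$-$b$-$\tau$ Yukawa unification with unified gaugino masses and $\mu>0$ is compatible with a 100 TeV gluino and the observed Higgs mass. The solution needs a separate third-family soft mass and percent-level splittings in the first two families.

Once the stops and Higgs doublets are made light, the renormalization group equations place the right-handed sbottom above the gluino. The gluino correction to $m_b$ is then small, and the wino and stop loops supply the negative correction that unification requires. Gluino searches alone therefore cannot exclude this class of Yukawa-unified models.
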